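\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prm}{\mathrm{pm}}

\begin{document}

\title[Two random matchings]{Two random matchings in a vertex-transitive bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
P. Csikv\'ari proved that in a $d$--regular vertex-transitive bipartite graph the gap between the entropy of matchings of density $p$ and Gurvits's lower bound grows with $p$, and that a short cycle forces a definite gap. We give a short, self-contained proof of this theorem, with a slightly better bound. The proof examines the component of a single vertex in the union of two independent random matchings.

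We also reprove Csikv\'ari's theorem that the perfect matching entropy converges along Benjamini--Schramm convergent sequences of such graphs. We obtain an explicit rate and make no use of the zeros of the matching polynomial. Finally, we show that the gain from short cycles persists in every regular bipartite graph in which a positive fraction of the vertices lie on them.
\end{abstract}

\maketitle

\section{Introduction}

This note revisits two theorems of P. Csikv\'ari \cite{csi1} on vertex-transitive bipartite graphs. The first, which is our main subject, says that short cycles force extra matchings. The second says that the growth rate of the number of perfect matchings is determined by the local structure of the graph. We discuss them in turn.

All graphs are finite and simple, and $d\geq 2$. We write $v(G)$, $m_k(G)$ and $\prm(G)$ for the number of vertices, of matchings with $k$ edges, and of perfect matchings of $G$.

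\subsection{Lower bounds on the number of matchings.}
The classical result in this area is the following.

\begin{Th}[A. Schrijver \cite{sch}; M. Voorhoeve \cite{vor} for $d=3$] \label{Schrijver}
Every $d$--regular bipartite graph $G$ with $2n$ vertices satisfies
$$\prm(G)\geq \left(\frac{(d-1)^{d-1}}{d^{d-2}}\right)^n.$$
\end{Th}

Smaller matchings are measured by the \emph{entropy function}. Put $M(G,t)=\sum_k m_k(G)t^k$ and
\begin{equation} \label{def}
\lambda_G(p)=\inf_{t>0}\left(\frac{\ln M(G,t)}{v(G)}-\frac{p}{2}\ln t\right)\qquad (0\leq p\leq 1).
\end{equation}
This is the growth rate, per vertex, of the number of matchings covering a fraction $p$ of the vertices; in particular $\lambda_G(1)=\ln\prm(G)/v(G)$. Also put
$$\G_d(p)=\frac{1}{2}\left(p\ln \frac{d}{p}+(d-p)\ln \left(1-\frac{p}{d}\right)-2(1-p)\ln (1-p)\right),$$
extended to $[0,1]$ by continuity. L. Gurvits \cite{gur} proved, in an equivalent form, that $\lambda_G\geq \G_d$ for all $d$--regular bipartite graphs. At $p=1$ this is Theorem~\ref{Schrijver}. Proofs by graph lifts were given by Csikv\'ari \cite{csi2} and M. Lelarge \cite{lel}. For vertex-transitive graphs more is true.

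\begin{Th}[Csikv\'ari \cite{csi1}, with a larger integrand] \label{main}
Let $G$ be a $d$--regular vertex-transitive bipartite graph, and let $g=\lambda_G-\G_d$. Then $g(0)=0$ and $g$ increases on $[0,1]$. If $G$ has a cycle of length $\ell$, then
$$g(p)\geq \int_0^p\left(\frac{x(1-x)^2}{d}\right)^{\ell}dx.$$
\end{Th}

In \cite{csi1} the integrand is $f(x)^{\ell}$, where $f(x)=\frac{1}{4d}\min(x,(1-x)^2)$. One of the numbers $x$ and $(1-x)^2$ is at least $1/4$, so $x(1-x)^2/d\geq f(x)$. Thus Theorem~\ref{main} contains the original statement.

The original proof starts from an identity of O. J. Heilmann and E. H. Lieb \cite{hei}, which expands a quadratic expression in matching polynomials as a sum over paths. It averages this identity over all edges, converts the result by two double counting formulas, estimates the proportion of edges on shortest cycles, and treats small and large $t$ separately.

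We replace these steps by one observation. Take two independent random matchings, a red one and a blue one. A fixed vertex has a red edge with probability $p$, and this edge lies on a path, on a double edge, or on a longer cycle. Estimating the three probabilities gives
$$p\ \geq\ dt(1-p)^2+\frac{p^2}{d}+2\left(\frac{t}{(1+dt)^2}\right)^{\ell},$$
and both assertions of the theorem follow in a few lines. The plan of bounding $g'$ is Csikv\'ari's, as is the use of Cauchy--Schwarz and of the elementary estimate \eqref{delete}. Exchanging colours along an alternating path is a classical device; see Remark~\ref{credit}.

Monotonicity of $g$ can fail without vertex-transitivity \cite{csi1}. Our argument shows that the gain from short cycles survives.

\begin{Th} \label{general}
Let $G$ be any $d$--regular bipartite graph, and let $\theta$ be the proportion of its vertices that lie on a cycle of length at most $\ell$. Then for $0\leq p\leq 1$,
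$$\lambda_G(p)\geq \G_d(p)+\theta\int_0^p\left(\frac{x(1-x)^3}{d}\right)^{\ell}dx.$$
\end{Th}

The proof does not assume the theorems of Schrijver and Gurvits, so it reproves both. In the opposite direction, D. Dong and V. Jain \cite{dj} recently bounded, in terms of the girth, how far a permanent can exceed its Bethe approximation, which for a regular bipartite graph is Schrijver's bound.

\subsection{Convergence of the perfect matching entropy.}
The \emph{$r$-ball} around a vertex is the subgraph induced by the vertices at distance at most $r$ from it, rooted at that vertex. A sequence $(G_i)$ of bounded degree graphs is \emph{Benjamini--Schramm convergent} if, for each $r$, the distribution of the $r$-ball around a uniform random vertex converges. For vertex-transitive graphs this means that the isomorphism type of the $r$-ball is eventually constant.

For general regular bipartite graphs, $\ln\prm(G_i)/v(G_i)$ need not converge along such a sequence \cite{ACFK}. Csikv\'ari \cite{csi1} showed that it does converge in the vertex-transitive case. He used the reality of the zeros of the matching polynomial, the weak convergence of their distribution \cite{ACFK,ACH}, and a bound on the number of small zeros. We prove a quantitative version without these tools.

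\begin{Th} \label{limit}
If two $d$--regular vertex-transitive bipartite graphs $G$ and $H$ have isomorphic $r$-balls, where $r\geq 1$, then
$$|\lambda_G(p)-\lambda_H(p)|\leq \tfrac{3}{2}\,r^{-1/3}\qquad (0\leq p\leq 1).$$
Consequently, for a Benjamini--Schramm convergent sequence $(G_i)$ of such graphs the functions $\lambda_{G_i}$ converge uniformly, and
$$\lim_{i\to\infty}\frac{\ln\prm(G_i)}{v(G_i)}=\lim_{p\nearrow 1}\,\lim_{i\to\infty}\lambda_{G_i}(p).$$
\end{Th}

Two further estimates from \cite{csi1} come at almost no cost. To state the second we need the theorem of Heilmann and Lieb \cite{hei} that $M(G,t)$ has only real zeros; it is used nowhere else.

\begin{Th}[Csikv\'ari \cite{csi1}] \label{ratio}
Let $G$ be a $d$--regular vertex-transitive bipartite graph with $2n$ vertices, and write $M(G,t)=\prod_{i=1}^n(1+\gamma_it)$ with $0<\gamma_1\leq\dots\leq\gamma_n$. Then
$$\frac{m_{n-1}(G)}{m_n(G)}\leq \frac{2n^2}{d}\qquad\text{and}\qquad \gamma_k\geq\frac{d^2}{4(d-1)}\cdot\frac{k^2}{n^2}\quad(1\leq k\leq n).$$
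\end{Th}

Section~\ref{prelim} fixes notation and computes $g'$. Section~\ref{gap} contains the proof of Theorem~\ref{main}. The remaining sections are applications: Theorems~\ref{limit} and \ref{ratio} are proved in Section~\ref{perfect}, and Theorem~\ref{general} in Section~\ref{nonsym}.

\section{Random matchings and the entropy function} \label{prelim}

Fix $t>0$. A \emph{random matching} of $G$ is a matching $R$ chosen with probability $t^{|R|}/M(G,t)$. It leaves a vertex $u$ uncovered with probability
$$y(G,u)=\frac{M(G-u,t)}{M(G,t)}.$$
Sorting the matchings of $G$ by the edge that covers $u$, if there is one, we get
\begin{equation} \label{rec}
\frac{1}{y(G,u)}=1+t\sum_{v\sim u}y(G-u,v).
\end{equation}
If all degrees are at most $d$, the right-hand side is at most $1+dt$. Deleting the vertices of a set $S$ one at a time therefore gives
\begin{equation} \label{delete}
\frac{M(G-S,t)}{M(G,t)}\geq (1+dt)^{-|S|}.
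\end{equation}

Now let $G$ be $d$--regular and bipartite, with $2n$ vertices. By K\H{o}nig's theorem its edge set splits into $d$ perfect matchings, so $M(G,t)$ has degree $n$. The expected proportion of covered vertices is
$$p(G,t)=\frac{\E|R|}{n}=\frac{tM'(G,t)}{nM(G,t)}.$$
Its derivative is $\mathrm{Var}|R|/(nt)>0$. Moreover $p(G,t)=O(t)$ as $t\to0$, and $1-p(G,t)=O(1/t)$ as $t\to\infty$. So it has a smooth inverse $t(p)$ on $(0,1)$. Since
\begin{equation} \label{pressure}
\frac{d}{dt}\,\frac{\ln M(G,t)}{v(G)}=\frac{p(G,t)}{2t},
\end{equation}
the infimum in \eqref{def} is attained at $t(p)$ when $0<p<1$. Thus
$$\lambda_G(p)=\frac{\ln M(G,t(p))}{v(G)}-\frac p2\ln t(p),$$
which is the definition used in \cite{csi1}. For $p=0$ and $p=1$ the infimum is approached as $t\to0$ and $t\to\infty$, and it equals $0$ and $\ln\prm(G)/v(G)$, respectively. The two asymptotic estimates for $p(G,t)$ show that $\lambda_G$ is continuous at both ends.

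Differentiation gives
\begin{equation} \label{derivatives}
\lambda_G'(p)=-\frac12\ln t(p),\qquad \G_d'(p)=\frac12\ln\frac{d(1-p)^2}{p-p^2/d}.
\end{equation}
Hence $g=\lambda_G-\G_d$ is continuous on $[0,1]$, $g(0)=0$, and with $t=t(p)$,
\begin{equation} \label{gprime}
2g'(p)=\ln\left(p-\frac{p^2}{d}\right)-\ln\left(dt(1-p)^2\right).
\end{equation}

\section{Short cycles and Gurvits's bound} \label{gap}

Let $R$ and $B$ be independent random matchings of $G$. Draw the edges of $R$ in red and those of $B$ in blue, an edge of $R\cap B$ being drawn twice. Each component of this picture is an alternating path (possibly a single vertex), a double edge, or an alternating cycle. The probability of a picture is proportional to $t^{|R|+|B|}$, so it does not change if we exchange the two colours in one component.

\begin{Lemma} \label{switch}
For every edge $uv$ of a bipartite graph $G$,
$$\Prob(uv\text{ is red and its component is a path})\geq t\,y(G,u)\,y(G,v).$$
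\end{Lemma}

\begin{proof}
The pictures in which $u$ has no red edge and $v$ has no blue edge have total probability $y(G,u)y(G,v)$. Take one of them. The components of $u$ and $v$ are paths starting at these vertices. Walking along the path from $v$, we enter the side of the bipartition containing $u$ only by red edges, so we never reach $u$. The two paths are therefore disjoint.

Exchange the colours on the path of $v$. Now neither $u$ nor $v$ has a red edge, and we may add $uv$ in red, joining the two paths into one. The new picture is $t$ times as likely as the old one. It also determines the old one: remove $uv$ and exchange the colours in the component of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $0<p<1$ and $t=t(p)$. By vertex-transitivity, $y(G,v)=1-p$ for every vertex $v$. Let $C$ be a cycle of length $\ell$ (as $d\geq2$, some cycle exists), and let $u$ be a vertex of $C$. The event that $u$ has a red edge has probability $p$, and it contains the following three disjoint events.
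\smallskip

\noindent (i) \emph{The red edge at $u$ lies in a path component.} By Lemma~\ref{switch}, summed over the $d$ neighbours of $u$, this has probability at least $dt(1-p)^2$.
\smallskip

\noindent (ii) \emph{The red edge at $u$ is also blue.} This has probability $\sum_{e\ni u}\Prob(e\in R)^2$, which is at least $p^2/d$ by Cauchy--Schwarz.
\smallskip

\noindent (iii) \emph{The component of $u$ is $C$.} The even cycle $C$ has two alternating colourings, and the rest of the picture is an arbitrary pair of matchings of $G-V(C)$. By \eqref{delete}, the probability is
$$2t^{\ell}\left(\frac{M(G-V(C),t)}{M(G,t)}\right)^2\geq 2\left(\frac{t}{(1+dt)^2}\right)^{\ell}.$$

Adding up, we obtain
\begin{equation} \label{key}
\left(p-\frac{p^2}{d}\right)-dt(1-p)^2\geq 2\left(\frac{t}{(1+dt)^2}\right)^{\ell}>0.
\end{equation}
The logarithm has slope at least $1$ on $(0,1]$, so $2g'(p)$ is at least the left-hand side of \eqref{key}, by \eqref{gprime}. In particular, $g$ is increasing.

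It remains to eliminate $t$. From \eqref{delete} we have $1-p\geq 1/(1+dt)$, and from \eqref{key} we have $(1+dt)(1-p)^2\leq(1-p)^2+p\leq1$. Therefore
$$g'(p)\geq\left(\frac1d\cdot\frac{dt}{1+dt}\cdot\frac{1}{1+dt}\right)^{\ell}\geq\left(\frac{p(1-p)^2}{d}\right)^{\ell}.$$
Integrating from $0$ completes the proof.
\end{proof}

\begin{Rem} \label{credit}
Alternating paths between two matchings were used in \cite{krs} to bound $m_{n-1}/m_n$ in vertex-transitive graphs, and by J. van den Berg \cite{vdb} to prove decay of correlations. The injection in Lemma~\ref{switch} is in fact a bijection. Written in terms of matching polynomials, the resulting equality is the Heilmann--Lieb identity used in \cite{csi1}, for two adjacent vertices of a bipartite graph. Only the inequality is needed here.
\end{Rem}

\section{Perfect matchings and local convergence} \label{perfect}

By \eqref{key}, few vertices are uncovered when $t$ is large. For moderate $t$ we use correlation decay. The next lemma is a crude form of an estimate of M. Bayati, D. Gamarnik, D. Katz, C. Nair and P. Tetali \cite{bgknt}, and we include its proof.

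\begin{Lemma} \label{local}
Let $G$ and $G'$ have degrees at most $d$, and suppose that the $r$-balls around $u\in V(G)$ and $u'\in V(G')$ are isomorphic. Then
$$y(G',u')\geq(1-\varepsilon^r)\,y(G,u),\qquad\text{where }\varepsilon=\frac{dt}{1+dt}.$$
\end{Lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Write \eqref{rec} as $1/y(G,u)=1+S$ and $1/y(G',u')=1+S'$. The isomorphism pairs each neighbour $v$ of $u$ with a neighbour $v'$ of $u'$, and it identifies their $(r-1)$-balls in $G-u$ and $G'-u'$. The induction hypothesis, with the two graphs interchanged, gives $S\geq(1-\varepsilon^{r-1})S'$. As $S'\leq dt$,
$$\frac{y(G',u')}{y(G,u)}=\frac{1+S}{1+S'}\geq1-\varepsilon^{r-1}\frac{S'}{1+S'}\geq1-\varepsilon^r. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
Put $s=dt$. Lemma~\ref{local}, applied in both directions, gives
$$|p(G,t)-p(H,t)|\leq(1+1/s)^{-r}\leq s/r.$$
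By \eqref{key}, both $1-p(G,t)$ and $1-p(H,t)$ lie between $0$ and $s^{-1/2}$. Integrating \eqref{pressure}, we find that for every $t>0$
$$\left|\frac{\ln M(G,t)}{v(G)}-\frac{\ln M(H,t)}{v(H)}\right|\leq\frac12\int_0^{\infty}\min\left(\frac sr,\frac{1}{\sqrt s}\right)\frac{ds}{s}=\frac32\,r^{-1/3}.$$
The infima in \eqref{def} therefore differ by at most the same amount.

Along a Benjamini--Schramm convergent sequence, the continuous functions $\lambda_{G_i}$ are thus uniformly Cauchy. Their limit is continuous at $p=1$, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
Write $p=p(G,t)$. Event (i) of Section~\ref{gap} can occur only if $R$ or $B$ is not perfect. Hence
$$dt(1-p)^2\leq 2\,\Prob(|R|<n)\leq2\,\E(n-|R|)=2n(1-p).$$
So $t\,\E(n-|R|)=tn(1-p)\leq2n^2/d$, and the left-hand side tends to $m_{n-1}(G)/m_n(G)$ as $t\to\infty$.

For the second bound we argue as in \cite{csi1}. At $t=1/\gamma_k$ we have
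$$1-p=\frac1n\sum_{i=1}^n\frac{1}{1+\gamma_it}\geq\frac{k}{2n},$$
while \eqref{key} gives $dt(1-p)^2\leq p-p^2/d\leq(d-1)/d$. Together these yield the claim.
\end{proof}

\section{Graphs without symmetry} \label{nonsym}

In Section~\ref{gap}, symmetry served to make all vertices equally likely to be covered. In an arbitrary regular bipartite graph we can arrange this by weighting the edges. Weighted random matchings with prescribed edge probabilities are a standard tool, see for instance \cite{kk}. The constant vector $p/d$ is also the one at which the Bethe entropy is evaluated in \cite{lel}.

\begin{proof}[Proof of Theorem~\ref{general}]
Let $v(G)=2n$. By continuity we may assume that $0<p<1$. Give each edge $e$ a weight $t_e=\exp(z_e)$, and choose a matching $R$ with probability $\prod_{e\in R}t_e/Z$, where $Z$ is the normalizing constant. Consider
$$\Phi_p(z)=\ln Z-\frac pd\sum_ez_e.$$
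The Hessian of $\Phi_p$ is the covariance matrix of the edge indicators. It is positive definite, because the empty set and all single edges are matchings. The edges with $z_e>0$ split into $d$ matchings, so $\ln Z\geq\frac1d\sum_e\max(z_e,0)$. It follows that
$$\Phi_p(z)\geq\frac{\min(p,1-p)}{d}\sum_e|z_e|.$$
Thus $\Phi_p$ has a unique minimizer, which depends smoothly on $p$ by the implicit function theorem. From now on we use these weights. The gradient vanishes there, that is, $\Prob(e\in R)=p/d$ for every edge. In particular, each vertex is uncovered with probability $1-p$.

Let $\sigma(p)=\min\Phi_p/(2n)$. Then $0\leq\sigma(p)\leq\lambda_G(p)$, since \eqref{def} is the same minimization restricted to constant weights. Put $T_u=\sum_{e\ni u}t_e$. By the concavity of the logarithm,
\begin{equation} \label{sigma}
\sigma'(p)=-\frac{1}{2nd}\sum_e\ln t_e\geq-\frac{1}{4n}\sum_u\ln\frac{T_u}{d}.
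\end{equation}

The map in Lemma~\ref{switch} only recolours edges and adds $uv$, so the lemma remains valid with $t_{uv}$ in place of $t$. Let $c_u$ be the probability that the component of $u$ is a cycle other than a double edge. The decomposition of Section~\ref{gap} now gives
\begin{equation} \label{weighted}
\left(p-\frac{p^2}{d}\right)-T_u(1-p)^2\geq c_u\geq0.
\end{equation}
Combining \eqref{derivatives}, \eqref{sigma} and \eqref{weighted}, and using the slope of the logarithm as before, we get
\begin{equation} \label{gain}
\sigma'(p)-\G_d'(p)\geq\frac{1}{4n}\sum_u\left(\ln\left(p-\frac{p^2}{d}\right)-\ln\left(T_u(1-p)^2\right)\right)\geq\frac{1}{4n}\sum_uc_u.
\end{equation}

To estimate $c_u$ we need two facts. First, \eqref{weighted} gives $1+T_w\leq(1-p)^{-2}$ for every vertex $w$. By the weighted form of \eqref{rec}, deleting a vertex from an induced subgraph of $G$ therefore multiplies its normalizing constant by at least $(1-p)^2$. Second, for every edge $e$,
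$$\frac pd=\Prob(e\in R)=t_e\,\Prob(\text{both ends of }e\text{ are uncovered})\leq t_e(1-p).$$
If $u$ lies on a cycle of length $k\leq\ell$, the computation in (iii) thus shows that
$$c_u\geq2\left(\frac{p}{d(1-p)}\right)^{k}(1-p)^{4k}\geq2\left(\frac{p(1-p)^3}{d}\right)^{\ell}.$$
There are $2n\theta$ such vertices, so \eqref{gain} yields
$$\sigma'(p)-\G_d'(p)\geq\theta\left(\frac{p(1-p)^3}{d}\right)^{\ell}.$$
Integrate this from $\delta$ to $p$ and let $\delta\to0$. Since $\sigma(\delta)\geq0$, $\G_d(\delta)\to0$ and $\lambda_G(p)\geq\sigma(p)$, the theorem follows.
\end{proof}

\end{document}
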